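\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\bb}{\operatorname{box}}
\newcommand{\so}{\textsf{SplitOrder}}
\newcommand{\algbox}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title{Optimal Cache-Oblivious Mesh Layouts Without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \defn{mesh update} recomputes the value at each vertex of a mesh from the
values at its neighbors. Bender, Kuszmaul, Teng, and Wang showed that a
well-shaped $d$-dimensional mesh with $N$ vertices can be laid out so that an
update costs $O(1+N/B)$ memory transfers, for every block size $B$ and every
cache size $M=\Omega(B^d)$. They find the layout in randomized time
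$O(N\log N\log\log N)$. Their proof and its later simplification both depend on
a geometric-separator theorem.

This paper gives a short, self-contained proof that uses neither separators nor
randomness. The layout comes from recursively halving the bounding box of the
vertices. However this layout is cut into $t$ intervals, only $O(t)$ pairs of
intervals are joined by an edge, and the update bound follows by double
counting.

The proof also gives a stronger theorem. The cache need only hold a constant
number of blocks, and the layout is found in $O(N\log N)$ time and
$O(1+(N/B)\log(N/M))$ memory transfers in the worst case.
\end{abstract}

\section{Introduction}

A \defn{mesh} divides a region of $\mathbb{R}^d$ into simplices with disjoint
interiors. It is \defn{well shaped} if, for each simplex, the radius of the
smallest enclosing ball is at most $a$ times the radius of the largest inscribed
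ball. We regard $d\ge 2$ and $a$ as fixed, and all constants may depend on them.
The vertices and edges of the simplices form a graph $G=(V,E)$ with $N=|V|$
vertices. Its degree is bounded (Lemma~\ref{lem:long}), so $|G|=\Theta(N)$.

The mesh is kept in an array of equal-sized records, one per vertex. A record
holds the index, coordinates, and weight $w_v$ of its vertex $v$, and the index
and edge weight $e_{uv}$ of each neighbor $u$. A \defn{layout} is an order for
this array. A \defn{mesh update} goes through the vertices in layout order and
sets
\[
  w_v \leftarrow \sum_{(u,v)\in E} e_{uv}\,w_u .
\]

We measure cost in the \defn{disk-access machine (DAM) model}~\cite{AV}, which
counts \defn{memory transfers} of $B$-word blocks between an $M$-word cache and
an unbounded disk. Our algorithms are \defn{cache-oblivious}~\cite{FLPR},
meaning that they never refer to $B$ or $M$. Block replacement may be optimal or
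least-recently-used (LRU). An index, weight, or coordinate occupies $O(1)$
words, and coordinates are only added, subtracted, halved, and compared.
Logarithms in asymptotic bounds are taken to be at least~$1$.

Bender, Kuszmaul, Teng, and Wang~\cite{BKTW} proved that every well-shaped mesh
has a layout in which an update costs $O(1+N/B)$ transfers, under the
\defn{tall-cache assumption} $M=\Omega(B^d)$. Their main theorem constructs such
a layout in $O(N\log N\log\log N)$ time and
\[
  O\bigl(1+(N/B)\log(N/M)\min\{\log\log N,\ \log(N/M)\}\bigr)
\]
transfers in expectation. The same bounds hold with high probability if one adds
$O((N/B)\log N)$ transfers.

\subsection*{Results}

We prove this theorem in a stronger form (Theorem~\ref{thm:main}). The
construction is deterministic and takes $O(N\log N)$ time and
$O(1+(N/B)\log(N/M))$ transfers. An update costs $O(1+N/B)$ transfers. Both
transfer bounds hold as soon as $M\ge KB$ for a constant $K$.

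The simplest earlier approach that we know is that of Tchiboukdjian, Danjean,
and Raffin~\cite{TDR}. It drops the rebalancing steps of~\cite{BKTW} but keeps
the randomized geometric separators of Miller, Teng, Thurston, and
Vavasis~\cite{MTTV}. A complete proof along those lines needs the separator
theorem, a sampling algorithm that finds a separator, a recurrence for the
number of cut edges, and a tail bound on the running time.

All four are absent here, because we never count the edges between two parts of
the mesh. We count only the \emph{pairs of parts} joined by an edge, and we do
so by charging each pair to its narrower member. The geometry is confined to two
volume comparisons, and the only result used without proof is the cost of merge
sort.

\section{Well-Shaped Meshes and Fair-Split Trees}

This section proves one packing fact about meshes and one about recursively
halved point sets. Both are standard; see Section~\ref{sec:related}.

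For a finite set $X\subset\mathbb{R}^d$, let $\bb(X)$ be the smallest closed
axis-parallel box containing $X$. The \defn{width} of $X$ is the length of the
longest side of $\bb(X)$. If $X$ has width at most $\delta$, then all points
within distance $\delta$ of $X$ lie in one axis-parallel cube of side $3\delta$.

\subsection*{Well-Shaped Meshes}

\begin{lemma}\label{lem:long}
There is an integer constant $b$ such that, for every $\delta>0$ and every
$X\subseteq V$ of width at most $\delta$, at most $b$ edges longer than $\delta$
have an endpoint in $X$. In particular, every vertex has degree at most $b$.
\end{lemma}

\begin{proof}
Each such edge belongs to a simplex that has a vertex $v\in X$ and diameter
$D>\delta$. This simplex contains a ball of radius $D/(2a)$. Scale the ball
toward $v$ by the factor $\delta/D$. The result has radius $\delta/(2a)$, stays
in the simplex by convexity, and lies within distance $\delta$ of $v$. Different
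simplices give balls with disjoint interiors, all in one cube of side $3\delta$.
By volume there are $O(1)$ such simplices, each with $\binom{d+1}{2}$ edges. For
the degree bound, take $X=\{v\}$ and $\delta$ shorter than every edge.
\end{proof}

\subsection*{Fair-Split Trees}

The \defn{fair-split tree} $T_S$ of a finite set $S\subset\mathbb{R}^d$, due to
Callahan and Kosaraju~\cite{CK}, is a binary tree of subsets with root $S$. A
node $X$ with at least two points is divided by its \defn{cut}, the hyperplane
$x_i=\mu$ that bisects the longest side of $\bb(X)$. Ties go to the smallest
$i$. The left child consists of the points with $x_i\le\mu$, and the right child
of those with $x_i>\mu$. Both are nonempty.

The \defn{split order} of $S$ lists the leaves from left to right. A \defn{run}
is a nonempty set of points that are consecutive in this order. Every node of
$T_S$ is a run.

\begin{lemma}\label{lem:cover}
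For every $\delta>0$ and every axis-parallel cube $Q$ of side $3\delta$, the set
$S\cap Q$ is covered by at most $8^d$ runs of width less than $\delta$.
\end{lemma}

\begin{proof}
Grow $T_S$ from the root, stopping at nodes of width less than $\delta$. Give
the root the region $\mathbb{R}^d$, and let each cut divide the region of its
node between the two children. The regions are closed, possibly unbounded boxes.
When a node $X$ is cut, it has width at least $\delta$ and its region contains
$\bb(X)$, so the cut is at least $\delta/2$ away from the parallel faces of the
region. By induction, all sides of all regions have length at least $\delta/2$.

If a leaf of the stopped tree has a point in $Q$, then its region contains a
cube of side $\delta/2$ containing that point. These cubes have disjoint
interiors and lie in the cube of side $4\delta$ concentric with $Q$. Hence there
are at most $8^d$ such leaves.
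\end{proof}

\section{Cache-Oblivious Layouts}\label{sec:layout}

Our layout is the split order of $V$. This section shows that it supports
optimal updates. Say that a set $I\subseteq V$ \defn{needs} a set $J\subseteq V$
if $J$ contains a vertex of $I$ or a neighbor of a vertex of $I$.

\begin{lemma}\label{lem:pairs}
There is an integer constant $c$ such that, in every partition of $V$ into $t$
runs, there are at most $ct$ ordered pairs $(I,J)$ of parts in which $I$
needs~$J$.
\end{lemma}

\begin{proof}
Whenever two distinct parts are joined by an edge, charge the pair to the part
of smaller width, breaking ties arbitrarily. We claim that each part $I$ is
charged at most $b+2\cdot 8^d$ times.

Let $\delta$ be the width of $I$. If $\delta=0$, then $I$ is a single vertex and
has at most $b$ neighbors. Otherwise, by Lemma~\ref{lem:long}, edges longer than
$\delta$ account for at most $b$ charges. Every other charge comes from a part
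$J$ of width at least $\delta$ that has a vertex within distance $\delta$ of
$I$. By Lemma~\ref{lem:cover}, the vertices within that distance are covered by
at most $8^d$ runs of width less than $\delta$. So $J$ meets one of these runs,
$R$, and is too wide to be contained in it. Since $J$ is itself a run, it
contains the first or the last vertex of $R$. The parts are disjoint, so there
are at most $2\cdot 8^d$ such parts $J$, which proves the claim.

Counting both orders of each pair, and the $t$ pairs $(I,I)$, gives
$c=1+2(b+2\cdot 8^d)$.
\end{proof}

\begin{theorem}\label{thm:update}
If a well-shaped mesh is stored in split order and $M/B$ is at least a
sufficiently large constant, then a mesh update uses $O(1+N/B)$ memory
transfers.
\end{theorem}

\begin{proof}
For the analysis, we cut the layout in two ways. First cut it into
$g=\lceil N/B\rceil$ \defn{groups} of at most $B$ consecutive vertices. Each
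group occupies $O(1)$ blocks. Second, cut it greedily from the left into
\defn{phases}, ending a phase as soon as it needs at least $2c$ groups. One
vertex needs at most $b+1$ groups, so a phase needs at most $2c+b$. Updating a
phase therefore touches $O(1)$ blocks. These fit in the cache together, so each
phase costs $O(1)$ transfers.

It remains to bound the number $p$ of phases. Making both sets of cuts at once
partitions $V$ into at most $p+g-1$ runs. If a phase needs a group, then some
run $I$ in that phase needs some run $J$ in that group, and the pair $(I,J)$
determines the phase and the group. Every phase but the last needs at least $2c$
groups, so Lemma~\ref{lem:pairs} gives
\[
  2c\,(p-1)\le c\,(p+g-1).
\]
Thus $p\le g+1=O(1+N/B)$.
\end{proof}

\section{Balanced Recursion and Fast Cache-Oblivious Layouts}\label{sec:fast}

This section computes the split order and concludes with the main theorem. The
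tree $T_S$ can have linear depth, so we do not recurse on the children of the
root. We recurse instead on the inside and the outside of a node of moderate
size.

The procedure receives a set $S$ of $n$ points as $d$ arrays, the $i$th sorted
by the $i$th coordinate. Let $m$ be the point whose $i$th coordinate is that of
entry $\lceil n/2\rceil$ of array $i$.

\algbox{\so$(S)$
\begin{enumerate}
\item \emph{Handle small sets} --- If $n\le 16$, compute the split order from
  its definition and return it.
\item \emph{Descend} --- Starting at the root of $T_S$, repeatedly move to the
  child on the same side of the cut as $m$. Stop at the first node $A$ with
  $|A|\le 3n/4$.
\item \emph{Contract} --- Form $S'$ from $S$ by replacing $A$ with two opposite
  corners of $\bb(A)$.
\item \emph{Recurse and splice} --- Compute \so$(S')$ and \so$(A)$. Return the
  first list with the two corners replaced by the second list.
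\end{enumerate}}

Since $m$ is a median in each coordinate, each move in Step~2 loses at most
$n/2$ points. Hence $|A|>n/4$, and as $n>16$,
\begin{equation}\label{eq:sizes}
  n/4<|A|,|S'|\le 7n/8,
  \qquad (|A|-2)+(|S'|-2)=n-2 .
\end{equation}
Here the corners are distinct because $|A|\ge2$. They are not in $S\setminus A$,
because every node $X$ satisfies $X=S\cap\bb(X)$: any other point of $S$ is
separated from $\bb(X)$ by the cut of an ancestor.

We bound the cost of the procedure and then check its output.

\begin{lemma}\label{lem:cost}
On $N$ points, \so\ takes $O(N\log N)$ time. If $M/B$ is at least a sufficiently
large constant, it uses $O(1+(N/B)\log(N/M))$ memory transfers.
\end{lemma}

\begin{proof}
We show that a call consists of $O(1)$ scans, apart from its recursive calls.
For Steps~3 and~4, including the extraction of sorted arrays for $A$ and $S'$,
this follows from $A=S\cap\bb(A)$.

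In Step~2, keep two pointers in each array, at the first and last entries that
belong to the current node $X$. They give $\bb(X)$, hence the cut, hence
constant-time membership tests for $X$ and its children. To move to a child,
advance each pointer inward until it rests on a point of that child. In the
array for the axis being cut, one pointer passes all points of the other child.
Counting them gives the new value of $|X|$. Each move advances some pointer and
no pointer retreats, so the descent amounts to $2d$ interleaved scans. A call
therefore costs $O(n)$ time and $O(1+n/B)$ transfers outside its recursive
calls.

By~\eqref{eq:sizes}, the quantity $n-2$ is divided between the two recursive
calls, and every call below the root has $n>4$, so $n\le 2(n-2)$. Thus any
family of calls, none nested in another, has total size at most $2N$. The
recursion has $O(\log N)$ levels, and the time bound follows.

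Allocate arrays on a stack, so that a call and all its descendants work in
$O(n)$ contiguous words. For a suitable constant $\epsilon>0$, a call with
$n\le\epsilon M$ then fits in the cache and costs $O(1+n/B)$ transfers,
recursion included. Call it \defn{small}. If the root is small, we are done.
Otherwise the calls that are not small occupy $O(\log(N/M))$ levels. Each of
them, and each maximal small call, has $n>\epsilon M/4=\Omega(B)$ and so
contributes $O(n/B)$ transfers. This totals $O(N/B)$ for each level and $O(N/B)$
for the maximal small calls.
\end{proof}

\begin{lemma}\label{lem:correct}
\so$(S)$ returns the split order of $S$.
\end{lemma}

\begin{proof}
The two corners have the same bounding box as $A$. Going down from the root,
each proper ancestor of $A$ therefore keeps its bounding box and its cut when
$A$ is replaced, and both corners fall on the same side of that cut as $A$. So
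$T_S$ and $T_{S'}$ have the same subtrees hanging off this path, which ends at
$A$ in the first tree and at the pair of corners in the second. The lemma
follows by induction on $n$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
There are a constant $K$ and a deterministic cache-oblivious algorithm that lays
out any well-shaped mesh with $N$ vertices in $O(N\log N)$ time, with the
following guarantees whenever $M\ge KB$. The algorithm uses
$O(1+(N/B)\log(N/M))$ memory transfers, and a mesh update on its output uses
$O(1+N/B)$ memory transfers. The same bounds hold whenever
$M=\Omega(B^{1+\eta})$ for a fixed $\eta>0$, and in particular whenever
$M=\Omega(B^d)$.
\end{theorem}

\begin{proof}
Sort the vertices by each coordinate and run \so$(V)$. By
Lemma~\ref{lem:correct}, this gives each vertex its position in the split order,
which is its new index. To renumber the adjacency lists, let each vertex $v$
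write the triple (old index of $u$, new index of $v$, $e_{uv}$) for each
neighbor $u$. Sort the triples and the records by old index, and scan them
together to rebuild the lists. Then sort the records by new index.

Recursive binary merge sort takes $O(N\log N)$ time and $O(1+(N/B)\log(N/M))$
transfers, and we use it $O(1)$ times. Lemma~\ref{lem:cost} and
Theorem~\ref{thm:update} give the remaining bounds when $M\ge KB$.

Finally, if $M=\Omega(B^{1+\eta})$ but $M<KB$, then $B$ and $M$ are $O(1)$. The
transfer bounds then follow from the running times, which are $O(N\log N)$ for
the construction and $O(N)$ for an update.
\end{proof}

Worst-case bounds also hold in expectation and with high probability. So
Theorem~\ref{thm:main} implies the main theorem of~\cite{BKTW}, together with
its update guarantee and its tradeoff for shorter caches (Theorems~16 and~10 and
Corollary~11 of the arXiv version).

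\section{Applications and Related Work}\label{sec:related}

\subsection*{Applications to Other Graphs and Orders}

The mesh enters the proof only through Lemma~\ref{lem:long}. Therefore
Theorem~\ref{thm:main} holds for every graph on points of $\mathbb{R}^d$ that
satisfies the conclusion of that lemma.

Likewise, Section~\ref{sec:layout} uses the order only through
Lemma~\ref{lem:cover}. For nonnegative integer coordinates, that lemma also
holds for the \defn{Morton order}, which compares points by their interleaved
bits. Indeed, the points in a half-open dyadic cube of side
$s\in(\delta/2,\delta]$ are consecutive and have width less than $\delta$, and
at most $7^d$ such cubes meet $Q$. When the coordinates are machine integers, a
Morton comparison takes constant time~\cite{Chan}, so a single sort can replace
\so.

\subsection*{Related Work}

Yoon, Lindstrom, Pascucci, and Manocha~\cite{YLPM} introduced cache-oblivious
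mesh layouts and gave heuristics for them. Earlier, Frumkin and Van der
Wijngaart~\cite{FV} had used separators to order planar and quasi-uniform meshes
for a known cache size. The work closest to ours, besides~\cite{BKTW}, is that
of Tchiboukdjian, Danjean, and Raffin~\cite{TDR}. They already obtain an
$O(N\log N)$ construction, using randomized separators, and they bound a
traversal by $N/B+O(N/M^{1/d})$ transfers. Their leading constant is better than
ours for very tall caches, but their bound is $O(N/B)$ only when
$M=\Omega(B^d)$. Shorter proofs of geometric-separator theorems, by random
spheres, are given in~\cite{HP,LT}. We know of no earlier proof of the scan
bound for all well-shaped meshes with a cache of $O(1)$ blocks.

The individual tools have earlier sources. Lemma~\ref{lem:long} is the familiar
low density of disjoint fat objects, and is essentially the property that Le and
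Than~\cite{LT} call lankiness. Charging a pair to its smaller member is the
usual way to show that low-density intersection graphs are sparse~\cite{HQ}; in
Lemma~\ref{lem:pairs} we apply it to arbitrary intervals of a layout.
Lemma~\ref{lem:cover} is a form of the packing lemma of Callahan and
Kosaraju~\cite{CK}. Covering a range by a few pieces of a space-filling curve is
studied by Asano et al.~\cite{ARRWW} and Haverkort~\cite{Hav}. Greedy phases
come from the analysis of paging~\cite{ST}. The conclusion of
Lemma~\ref{lem:pairs} is the kind of sparsity that appears in the Marcus--Tardos
theorem~\cite{MT} and in the theory of sparse twin-width~\cite{BGKTW}.

Fast constructions of fair-split trees and their pair decompositions are known
on a RAM~\cite{CK}, in the DAM model~\cite{GLMZ}, and
cache-obliviously~\cite{GGV}. We included \so\ to keep the proof self-contained.
It combines the presorted lists of~\cite{CK} with the inside/outside recursion
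used to build compressed quadtrees~\cite{HPbook}.

\begin{thebibliography}{99}

\bibitem{AV} A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
\emph{Commun. ACM} 31(9), 1988.

\bibitem{ARRWW} T.~Asano, D.~Ranjan, T.~Roos, E.~Welzl, and P.~Widmayer.
Space-filling curves and their use in the design of geometric data structures.
\emph{Theoret. Comput. Sci.} 181(1), 1997.

\bibitem{BKTW} M.~A. Bender, B.~C. Kuszmaul, S.-H. Teng, and K.~Wang.
Optimal cache-oblivious mesh layouts.
\emph{Theory Comput. Syst.} 48(2), 2011. arXiv:0705.1033.

\bibitem{BGKTW} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and
R.~Watrigant. Twin-width II: small classes. \emph{SODA}, 2021.
arXiv:2006.09877.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju.
A decomposition of multidimensional point sets with applications to
$k$-nearest-neighbors and $n$-body potential fields.
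\emph{J. ACM} 42(1), 1995.

\bibitem{Chan} T.~M. Chan.
Closest-point problems simplified on the RAM. \emph{SODA}, 2002.

\bibitem{FLPR} M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran.
Cache-oblivious algorithms. \emph{FOCS}, 1999.

\bibitem{FV} M.~Frumkin and R.~F. Van der Wijngaart.
Minimizing cache misses in scientific computing using isoperimetric bodies.
arXiv:cs/0205062, 2002.

\bibitem{GGV} F.~Gieseke, J.~Gudmundsson, and J.~Vahrenhold.
Pruning spanners and constructing well-separated pair decompositions in the
presence of memory hierarchies. \emph{J. Discrete Algorithms} 8(3), 2010.

\bibitem{GLMZ} S.~Govindarajan, T.~Lukovszki, A.~Maheshwari, and N.~Zeh.
I/O-efficient well-separated pair decomposition and applications.
\emph{Algorithmica} 45(4), 2006.

\bibitem{HP} S.~Har-Peled.
A simple proof of the existence of a planar separator. arXiv:1105.0103, 2011.

\bibitem{HPbook} S.~Har-Peled.
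\emph{Geometric Approximation Algorithms}, Chapter~2. AMS, 2011.

\bibitem{HQ} S.~Har-Peled and K.~Quanrud.
Approximation algorithms for polynomial-expansion and low-density graphs.
arXiv:1501.00721, 2015.

\bibitem{Hav} H.~Haverkort.
Recursive tilings and space-filling curves with little fragmentation.
arXiv:1002.1843, 2010.

\bibitem{LT} H.~Le and C.~Than.
Greedy spanners in Euclidean spaces admit sublinear separators.
\emph{SODA}, 2022. arXiv:2107.06490.

\bibitem{MT} A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A} 107(1), 2004.

\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis.
Geometric separators for finite-element meshes.
\emph{SIAM J. Sci. Comput.} 19(2), 1998.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Commun. ACM} 28(2), 1985.

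\bibitem{TDR} M.~Tchiboukdjian, V.~Danjean, and B.~Raffin.
Binary mesh partitioning for cache-efficient visualization.
\emph{IEEE Trans. Vis. Comput. Graph.} 16(5), 2010.
Report version: HAL inria-00436052.

\bibitem{YLPM} S.-E. Yoon, P.~Lindstrom, V.~Pascucci, and D.~Manocha.
Cache-oblivious mesh layouts. \emph{ACM Trans. Graph.} 24(3), 2005.

\end{thebibliography}

\end{document}
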